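\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SU}{SU}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Norms of characters]{Norms of characters of compact Lie groups:\\ Minimal growth and lacunary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

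\begin{abstract}
Suppose that $G$ is a simply connected, almost simple, compact Lie group, and that $2\leq p<\infty$.
We determine, up to a bounded factor, the least $L^p$ norm of an irreducible character of $G$ whose highest weight has size at least $R$.
The answer is a power of $R$ times a power of $\log R$, and both exponents are obtained by counting roots in Levi subsystems.
We also find, for every compact connected semisimple group, the exact range of $p$ for which an infinite central $\Lambda(p)$ set exists.
For an almost simple group, the range is $p<14/5$ in type $G_2$, $p<8/3$ in types $F_4$ and $E_8$, and $p<3$ in all other types.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection*{Motivation}
Suppose that $G$ is a compact connected semisimple Lie group.
Every irreducible character of $G$ has $L^2$ norm $1$.
For $p>2$, one wants to know how small the $L^p$ norm can be when the highest weight is large, and in particular whether it can stay bounded.
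The question comes from the theory of lacunary Fourier series.
A set $E$ of irreducible characters is a \emph{local central $\Lambda(p)$ set} if it is bounded in $L^p(G)$.
It is a \emph{central $\Lambda(p)$ set} if the $L^p$ and $L^2$ norms are equivalent on its linear span.
A torus has infinite sets of both kinds for every finite $p$, but a semisimple group does not.
The problem of locating the dividing exponent goes back to work of Cecchini \cite{cecchini}, Rider \cite{rider}, and Price \cite{price}.

Let $G$ be almost simple, with Coxeter number $h$.
Dooley \cite{dooley:norms,dooley:lacunary} showed that infinite sets of both kinds exist when $p<2+2/h$.
Giulini, Soardi, and Travaglini \cite{gst} showed that none exist when $p\geq 3$, and that the bound $3$ is sharp for $\SU(n)$.
It is also known to be sharp for the other classical groups (see \cite{dooley:lacunary} and the discussion in \cite{zhang}).
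Recently, Zhang \cite{zhang} obtained pointwise and $L^p$ bounds for the characters of $\SU(3)$ that are uniform in the highest weight.
As far as we know, the dividing exponent for a general group has remained undetermined, as has the least possible rate of growth beyond it.

\subsection*{This paper}
We solve both problems.
Let $G$ be simply connected and almost simple, with root system $\Phi$, and let $2\leq p<\infty$.
Write $\chi_\lambda$ for the irreducible character with highest weight $\lambda$, and $|\lambda|$ for the largest coordinate of $\lambda$ in the basis of fundamental weights.
\begin{enumerate}[(A)]
\item
\label{stmt:minimal}
For $R\geq 2$, we have
$$
\inf_{|\lambda|\geq R}\|\chi_\lambda\|_p^p\asymp R^{e}(\log R)^{m},
\qquad\text{where}\quad
e=\min_{I}\max_{M}\bigl(p\,n_I(M)-d(M)\bigr)
$$
(Theorem \ref{thm:main}).
Here $I$ runs over the maximal proper sets of simple roots, and $M$ runs over the Levi subsystems of $\Phi$.
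The number $d(M)$ is the dimension of a semisimple group with root system $M$, and $n_I(M)$ counts the positive roots of $M$ outside the span of $I$.
The integer $m$ is computed from chains of subsystems at which the maximum is attained.

\item
\label{stmt:lacunary}
For $p>2$, the group $G$ has an infinite central $\Lambda(p)$ set, or an infinite local one, if and only if $p<p(\Phi)$, where
\begin{equation}
\label{eq:critical}
p(\Phi)=
\begin{cases}
3 & \text{in types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$,}\\
14/5 & \text{in type $G_2$,}\\
8/3 & \text{in types $F_4$, $E_8$.}
\end{cases}
\end{equation}
The same holds for every compact connected semisimple group if one takes the maximum of $p(\Phi)$ over the simple factors (Corollary \ref{cor:lacunary}).
\end{enumerate}
On the way to these results, we obtain two others.
\begin{enumerate}[(A)]
\addtocounter{enumi}{2}
\item
\label{stmt:rays}
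For every nonzero dominant weight $\nu$, regular or not, we find the exact order of growth of $\|\chi_{k\nu}\|_p$ as $k\to\infty$ (Proposition \ref{prop:faces}).
\item
\label{stmt:criterion}
We characterize all local central $\Lambda(p)$ sets by the convergence of integrals attached to Levi subgroups (Proposition \ref{prop:criterion}).
\end{enumerate}

We do not give the order of $\|\chi_\lambda\|_p$ for each individual $\lambda$.
That order can depend on congruences satisfied by $\lambda$ (Example \ref{ex:congruence}), and we use a congruence to construct the extremal characters in Statement \eqref{stmt:minimal}.

The decomposition \eqref{eq:descent} of the Weyl character formula along a Levi subgroup is classical, and decompositions of this kind are the usual source of upper bounds; see for example \cite{zhang}.
Comparable root counts occur in Wright's work on convolutions of orbital measures \cite{wright}.
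The main task here is to bound the norm from below, uniformly in $\lambda$, despite possible cancellation in the Weyl formula.

\subsection*{Outline of this paper}
We fix notation in \S\ref{sec:notation}, and define the exponents in \S\ref{sec:exponents}.
In \S\ref{sec:separation}, we isolate one term of \eqref{eq:descent} by averaging a bounded number of small translates of the Weyl numerator.
This already gives Statement \eqref{stmt:criterion}.
The isolated term involves a character of a Levi subgroup, whose highest weight we do not control.
We show in \S\ref{sec:lower} that such a character cannot be small on average along a ray, and deduce the lower bound.
The matching upper bounds, and Statement \eqref{stmt:rays}, are in \S\ref{sec:upper}.
After counting roots (\S\ref{sec:counting}), we prove Statements \eqref{stmt:minimal} and \eqref{stmt:lacunary} in \S\ref{sec:main}.
An elementary integral is evaluated in Appendix \ref{sec:integral}.

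\section{General notation and terminology}
\label{sec:notation}
Unless we say otherwise, $G$ is a simply connected, almost simple, compact Lie group of rank $r$, and $2\leq p<\infty$.
Haar measures on compact groups have total mass $1$, so every irreducible character has $L^p$ norm at least $1$.
The constants implicit in $\lesssim$, $\gtrsim$, and $\asymp$ depend only on $G$, on $p$, and on any data that have been declared fixed.

Let $T$ be a maximal torus, with Lie algebra $\ft$ and Weyl group $W$.
Give $\ft$ a $W$-invariant inner product.
We regard functions on $T$ as periodic functions on $\ft$, and weights as real linear forms on $\ft$, the weight $\eta$ corresponding to the function $e^{i\eta}$.
Let $\Phi\supset\Phi^+\supseteq\Pi$ be the sets of roots, positive roots, and simple roots.
For $\beta\in\Pi$, let $\omega_\beta$ and $\omega_\beta^\vee\in\ft$ be the fundamental weight and coweight.
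Put $\rho=\sum_\beta\omega_\beta$.
For a dominant weight $\lambda=\sum_\beta\lambda_\beta\omega_\beta$, put $|\lambda|=\max_\beta\lambda_\beta$.

For $H\in\ft$, let
$$
u_\alpha(H)=|1-e^{i\alpha(H)}|,
\qquad
D(H)=\prod_{\alpha\in\Phi^+}u_\alpha(H).
$$
Then $u_\alpha(H)$ is comparable to the distance from $\alpha(H)$ to $2\pi\Z$.
The Weyl integration formula says that
$$
\|\chi_\lambda\|_p^p=\frac{1}{|W|}\int_T|\chi_\lambda|^pD^2 .
$$
For $s>0$, let $T(s)$ be the set of points of $T$ at which $u_\alpha\geq s$ for all $\alpha\in\Phi$.

For $I\subseteq\Pi$, let $\Phi_I$ be the set of roots in the span of $I$, and $W_I$ its Weyl group.
Put $\Phi_I^+=\Phi_I\cap\Phi^+$ and $N_I=\Phi^+\smallsetminus\Phi_I$.
Let $\chi_\lambda^I$ be the irreducible character with highest weight $\lambda$ of the connected subgroup that contains $T$ and has root system $\Phi_I$.
By the Weyl character formula for this subgroup,
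\begin{equation}
\label{eq:numerator}
A_\lambda^I:=\sum_{w\in W_I}\sgn(w)\,e^{iw(\lambda+\rho)}
=\chi_\lambda^I\, e^{i\rho}\prod_{\alpha\in\Phi_I^+}(1-e^{-i\alpha}).
\end{equation}
Write $A_\lambda=A_\lambda^\Pi$, so that $\chi_\lambda=A_\lambda/A_0$ and $|A_0|=D$.
Let
$$
\psi_\lambda^I=\frac{A_\lambda^I}{A_0}=\chi_\lambda^I\prod_{\alpha\in N_I}(1-e^{-i\alpha})\inv .
$$
Grouping the terms of $A_\lambda$ by cosets gives
\begin{equation}
\label{eq:descent}
\chi_\lambda(H)=\sum_{w\in W/W_I}\psi_\lambda^I(w\inv H),
\end{equation}
an identity of meromorphic functions on $\ft\otimes\C$.

A \emph{closed subsystem} of $\Phi$ is a subset $M=-M$ such that $(M+M)\cap\Phi\subseteq M$.
A \emph{Levi subsystem} of a closed subsystem $\Psi$ is the intersection of $\Psi$ with a linear subspace.
The empty set is allowed in both definitions.

Call $v\in\ft$ a \emph{vertex} if the closed subsystem
$\Phi_v=\{\alpha\in\Phi : \alpha(v)\in2\pi\Z\}$
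has rank $r$.
The vertices have finitely many images in $T$.
Fix a positive integer $q$ such that $q\alpha(v)\in2\pi\Z$ for every root $\alpha$ and every vertex $v$.

\begin{lem}
\label{lem:cover}
There is a ball $B_0$ about the origin such that each $H\in\ft$ can be written as $v+X$, where $v$ is a vertex, $X\in B_0$, and
$$
u_\alpha(H)\asymp|\alpha(X)|\quad(\alpha\in\Phi_v),
\qquad
u_\alpha(H)\asymp1\quad(\alpha\notin\Phi_v).
$$
\end{lem}

\begin{proof}
The point $H$ lies in a closed alcove, which is a simplex.
Choose a vertex $v$ of this simplex whose barycentric coordinate at $H$ is at least $1/(r+1)$.
For $\alpha\in\Phi$ and $k\in\Z$, the function $\alpha-2\pi k$ does not change sign on the alcove.
Therefore
$$
|\alpha(H)-2\pi k|\geq\frac{|\alpha(v)-2\pi k|}{r+1}.
$$
The right-hand side is at least $2\pi/(q(r+1))$ unless $\alpha(v)=2\pi k$.
In that case the left-hand side equals $|\alpha(X)|$, which is bounded.
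\end{proof}

\section{Exponents attached to root subsystems}
\label{sec:exponents}
For a pair $\gamma=(e,m)\in\R\times\Z_{\geq0}$ and a real number $R\geq2$, write
$$
R^\gamma=R^e(\log R)^m.
$$
Order such pairs lexicographically, so that $\gamma\leq\gamma'$ if and only if $R^\gamma\lesssim R^{\gamma'}$.
For a closed subsystem $M$ and a subset $I\subsetneq\Pi$, let
$$
d(M)=|M|+\rank M,
\qquad
n_I(M)=|M\cap N_I|,
\qquad
\eps_I(M)=p\,n_I(M)-d(M).
$$
All three are additive over the irreducible components of $M$.

\begin{defn}
\label{defn:exponent}
Let $\Psi$ be a closed subsystem of rank $r$.
Let $e$ be the maximum of $\eps_I(M)$ over the Levi subsystems $M$ of $\Psi$.
Let $m$ be the largest integer for which there is a chain $M_0\subsetneq\dots\subsetneq M_m$ of Levi subsystems of $\Psi$ that all attain this maximum.
Put $\gamma_p(\Psi,I)=(e,m)$, and
$$
\gamma_p(I)=\gamma_p(\Phi,I),
\qquad
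\widetilde\gamma_p(I)=\max_v\gamma_p(\Phi_v,I),
$$
where $v$ runs over the vertices.
\end{defn}

\begin{rem}
\label{rem:bounded}
Since $\eps_I(\emptyset)=0$, we always have $\gamma_p(\Psi,I)\geq(0,0)$.
Equality holds exactly when $\eps_I(M)<0$ for every nonempty Levi subsystem $M$ of $\Psi$.
\end{rem}

These pairs measure the growth of an integral.
With $I$ understood, put $c_\alpha=2-p$ for $\alpha\in N_I$ and $c_\alpha=2$ for $\alpha\in\Phi_I^+$.
Let
$$
F_{\Psi,R}(X)=\prod_{\alpha\in\Psi\cap\Phi^+}\bigl(|\alpha(X)|+R\inv\bigr)^{c_\alpha}.
$$
For a ball $B\subset\ft$, let $B_\Psi(s)$ be the set of $X\in B$ such that $|\alpha(X)|\geq s$ for all $\alpha\in\Psi$.

\begin{lem}
\label{lem:integral}
Fix a ball $B$ about the origin and a number $\kappa\geq1$.
For all sufficiently large $R$,
$$
\int_BF_{\Psi,R}\asymp\int_{B_\Psi(\kappa/R)}F_{\Psi,R}\asymp R^{\gamma_p(\Psi,I)}.
$$
\end{lem}

The proof is in Appendix \ref{sec:integral}.

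\section{Isolating a Levi term}
\label{sec:separation}

\begin{prop}
\label{prop:separation}
There is a constant $\kappa\geq1$ with the following property.
Suppose that $I\subsetneq\Pi$, that $R\geq1$, and that $\lambda$ is a dominant weight with $\lambda_\beta\geq R$ for all $\beta\in\Pi\smallsetminus I$.
Then
$$
\int_{T(\kappa/R)}|\psi_\lambda^I|^pD^2\lesssim\|\chi_\lambda\|_p^p .
$$
\end{prop}

\begin{proof}
Let $\mu=\lambda+\rho$ and $H_I=\sum_{\beta\notin I}\omega_\beta^\vee$.
If $w\in W_I$, then $\mu-w\mu$ lies in the span of $I$, and so vanishes on $H_I$.
We claim that
\begin{equation}
\label{eq:gap}
(\mu-w\mu)(H_I)\geq R\qquad\text{for $w\notin W_I$.}
\end{equation}
We have $\mu-w\mu=\sum_\beta(\lambda_\beta+1)(\omega_\beta-w\omega_\beta)$, and each $\omega_\beta-w\omega_\beta$ is a nonnegative integral combination of simple roots.
If $w\notin W_I$, then $w\omega_\beta\neq\omega_\beta$ for some $\beta\notin I$.
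For this $\beta$, the vector $\omega_\beta-w\omega_\beta$ has positive inner product with $\omega_\beta$, so its coefficient of $\beta$ is at least $1$.
This proves \eqref{eq:gap}.

For $\xi\in W\mu\smallsetminus W_I\mu$, let $Y_\xi=\pi H_I/(\mu-\xi)(H_I)$.
Define an operator on functions by
$$
(P_\xi f)(H)=\tfrac12\bigl(f(H)+e^{-i\mu(Y_\xi)}f(H+Y_\xi)\bigr).
$$
Every exponential is an eigenfunction of $P_\xi$.
The eigenvalue is $1$ for $e^{i\eta}$ with $\eta\in W_I\mu$, and it is $0$ for $e^{i\xi}$.
Thus the product of all the $P_\xi$ takes $A_\lambda$ to $A_\lambda^I$.
It follows that
$$
|A_\lambda^I(H)|\leq\max_{Y\in\mathcal{Y}}|A_\lambda(H+Y)|,
$$
where $\mathcal{Y}$ is the set of sums of subfamilies of the $Y_\xi$.
The set $\mathcal{Y}$ has at most $2^{|W|}$ elements.
By \eqref{eq:gap}, there is a constant $\kappa\geq1$ such that $|\alpha(Y)|\leq\kappa/(2R)$ for all $Y\in\mathcal{Y}$ and $\alpha\in\Phi$.

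If $H\in T(\kappa/R)$ and $Y\in\mathcal{Y}$, then $|u_\alpha(H+Y)-u_\alpha(H)|\leq u_\alpha(H)/2$.
Hence $D(H+Y)\asymp D(H)$, and
$$
|\psi_\lambda^I(H)|^pD(H)^2\lesssim\sum_{Y\in\mathcal{Y}}|\chi_\lambda(H+Y)|^pD(H+Y)^2 .
$$
Integrating over $T(\kappa/R)$ gives the result.
\end{proof}

\begin{defn}
Let $E$ be a set of dominant weights.
Suppose that $I\subsetneq\Pi$ and $\sigma\in\Z_{\geq0}^I$.
We call $(I,\sigma)$ a \emph{limit} of $E$ if, for every $R$, there is some $\lambda\in E$ with $\lambda_\beta=\sigma_\beta$ for $\beta\in I$ and $\lambda_\beta\geq R$ for $\beta\notin I$.
\end{defn}

Changing the coordinates of $\lambda$ outside $I$ multiplies $\chi_\lambda^I$ by a unitary character of $T$.
So we may define
$$
J_p(I,\sigma)=\int_T|\psi_\lambda^I|^pD^2\in(0,\infty],
$$
using any dominant $\lambda$ whose coordinates in $I$ are given by $\sigma$.
We can now prove Statement \eqref{stmt:criterion}.

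\begin{prop}
\label{prop:criterion}
The set $\{\chi_\lambda:\lambda\in E\}$ is bounded in $L^p(G)$ if and only if $J_p(I,\sigma)<\infty$ for every limit $(I,\sigma)$ of $E$.
\end{prop}

\begin{proof}
If the set is bounded, apply Proposition \ref{prop:separation}, let $R\to\infty$, and use monotone convergence.
If it is unbounded, choose a sequence in $E$ along which the norms tend to infinity.
Pass to a subsequence in which each coordinate either is constant or tends to infinity.
This determines a limit $(I,\sigma)$.
By \eqref{eq:descent}, we have $\|\chi_\lambda\|_p^p\lesssim J_p(I,\sigma)$ along the subsequence, so $J_p(I,\sigma)=\infty$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}
To use Proposition \ref{prop:separation} when the coordinates of $\lambda$ in $I$ are unbounded, we need a uniform lower bound for $\chi_\lambda^I$.
We use Nazarov's form of Tur\'an's lemma \cite{nazarov}.
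It says that there is an absolute constant $c$ such that
\begin{equation}
\label{eq:nazarov}
\sup_J|f|\leq\Bigl(\frac{c\,|J|}{|S|}\Bigr)^{n-1}\sup_S|f|
\end{equation}
whenever $f(s)=\sum_{k=1}^nb_ke^{ia_ks}$ with $a_k\in\R$ and $b_k\in\C$, the set $J$ is a bounded interval, and $S\subseteq J$ has positive measure.
The constant does not depend on the frequencies $a_k$.

\begin{lem}
\label{lem:ray}
Suppose that $X\in\ft$ satisfies $0<|\alpha(X)|\leq1$ for all $\alpha\in\Phi$.
Then for all $I$ and all dominant $\lambda$,
$$
\int_1^2|\chi_\lambda^I(sX)|^p\,ds\gtrsim1 .
$$
\end{lem}

\begin{proof}
The first step adapts the usual proof that a nonzero integer polynomial has Mahler measure at least $1$.
Write $\chi_\lambda^I=\sum_\eta m_\eta e^{i\eta}$, where the multiplicities $m_\eta$ are positive integers.
Let $\tau$ be the least of the numbers $\eta(X)$.
The entire function
$$
g(z)=\Bigl(\sum_\eta m_\eta e^{i(\eta(X)-\tau)z}\Bigr)\prod_{\alpha\in\Phi_I^+}\bigl(1-e^{i|\alpha(X)|z}\bigr)
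$$
is bounded on the upper half-plane.
At $z=i$, every term of the sum is positive and one of them is at least $1$.
Therefore
$$
g(i)\geq\prod_{\alpha\in\Phi_I^+}\bigl(1-e^{-|\alpha(X)|}\bigr)\gtrsim\delta,
\qquad\text{where}\quad
\delta=\prod_{\alpha\in\Phi_I^+}|\alpha(X)|.
$$
Let $f(s)=A_\lambda^I(sX)$.
By \eqref{eq:numerator}, we have $|g|=|f|$ on $\R$.
The Poisson--Jensen inequality for bounded holomorphic functions gives
\begin{equation}
\label{eq:poisson}
\log g(i)\leq\frac1\pi\int_\R\log|f(s)|\,\frac{ds}{1+s^2}.
\end{equation}

Let $a=\bigl(\int_1^2|f|^p\bigr)^{1/p}$.
We have $|f|\leq2a$ on a subset of $[1,2]$ of measure at least $1/2$.
Since $f$ is a sum of at most $|W|$ exponentials, \eqref{eq:nazarov} shows that
$$
|f(s)|\lesssim(2+|s|)^{|W|}a\qquad\text{for all $s\in\R$.}
$$
Inserting this into \eqref{eq:poisson}, we obtain $\delta\lesssim a$.
On the other hand, \eqref{eq:numerator} gives $|f(s)|\lesssim\delta\,|\chi_\lambda^I(sX)|$ for $1\leq s\leq2$.
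Hence $\delta^p\lesssim\delta^p\int_1^2|\chi_\lambda^I(sX)|^p\,ds$, and $\delta\neq0$.
\end{proof}

\begin{prop}
\label{prop:lower}
Suppose that $I\subsetneq\Pi$, that $R\geq2$, and that $\lambda_\beta\geq R$ for all $\beta\notin I$.
Then $\|\chi_\lambda\|_p^p\gtrsim R^{\gamma_p(I)}$.
\end{prop}

\begin{proof}
Since $\|\chi_\lambda\|_p\geq1$, we may assume that $R$ is large.
Fix a ball $B$ about the origin, so small that $2B$ injects into $T$ and every root has absolute value at most $1$ on $B$.
Let $U=B_\Phi(2\kappa/R)$, with $\kappa$ as in Proposition \ref{prop:separation}.
For $X\in U$ and $1\leq s\leq2$, we have
$|\alpha(X)|/2\leq u_\alpha(sX)\leq2|\alpha(X)|$.
Thus $sU$ embeds in $T(\kappa/R)$, and
$$
|\psi_\lambda^I(sX)|^pD(sX)^2\asymp|\chi_\lambda^I(sX)|^pF_{\Phi,R}(X).
$$
By Proposition \ref{prop:separation} and a change of variable,
$$
\int_U|\chi_\lambda^I(sX)|^pF_{\Phi,R}(X)\,dX\lesssim\|\chi_\lambda\|_p^p
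\qquad(1\leq s\leq2).
$$
Integrate over $s$, and apply Lemma \ref{lem:ray} and then Lemma \ref{lem:integral}.
\end{proof}

\section{Upper bounds}
\label{sec:upper}
The terms of \eqref{eq:descent} have poles, but their sum is entire.
We avoid the poles by using the maximum principle on a small circle.

\begin{lem}
\label{lem:circle}
There is a constant $C$ such that, for all large $R$, all $I$, all dominant $\lambda$, and all $H\in\ft$, we have
$|\chi_\lambda(H)|\lesssim\sum_{w\in W}Q(wH)$, where
$$
Q(H)=\max_{\substack{Z\in\ft\otimes\C\\ |Z|\leq C/R}}|\chi_\lambda^I(H+Z)|
\cdot\prod_{\alpha\in N_I}\bigl(u_\alpha(H)+R\inv\bigr)\inv .
$$
\end{lem}

\begin{proof}
Let $Y=\sum_\beta\omega_\beta^\vee$, so that $\alpha(Y)\geq1$ for $\alpha\in\Phi^+$.
For each such $\alpha$, choose $h_\alpha\in[-\pi,\pi]$ congruent to $\alpha(H)$ modulo $2\pi$.
The intervals $(t/2,2t)$, for $t=4^j/R$ and $0\leq j\leq|\Phi^+|$, are disjoint.
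So for one of these values of $t$, the interval contains none of the numbers $|h_\alpha|/\alpha(Y)$.
For $z\in\C$ with $|z|=t$, we then have
$$
|h_\alpha+z\alpha(Y)|\geq\tfrac12\max\bigl(|h_\alpha|,\,t\alpha(Y)\bigr)\gtrsim|h_\alpha|+R\inv .
$$
If $R$ is large, then $|z\alpha(Y)|\leq1$, and it follows that
$$
|1-e^{\pm i\alpha(H+zY)}|\gtrsim u_\alpha(H)+R\inv .
$$
Now bound $|\chi_\lambda(H)|$ by $\max_{|z|=t}|\chi_\lambda(H+zY)|$, and apply \eqref{eq:descent}.
\end{proof}

Recall the integer $q$ from \S\ref{sec:notation}.

\begin{prop}
\label{prop:upper}
Suppose that $I\subsetneq\Pi$ and $R\geq\max(2,|\lambda|)$.
\begin{enumerate}[(i)]
\item
\label{item:zero}
If $\lambda_\beta=0$ for all $\beta\in I$, then $\|\chi_\lambda\|_p^p\lesssim R^{\widetilde\gamma_p(I)}$.
\item
\label{item:shifted}
If $\lambda_\beta=q-1$ for all $\beta\in I$, then $\|\chi_\lambda\|_p^p\lesssim R^{\gamma_p(I)}$.
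\end{enumerate}
\end{prop}

\begin{proof}
Only finitely many $\lambda$ are involved when $R$ is bounded, so assume that $R$ is large.
By Lemma \ref{lem:circle}, we have $\|\chi_\lambda\|_p^p\lesssim\int_TQ^pD^2$.
Since $|\lambda|\leq R$, we have $|e^{i\lambda(H+Z)}|\lesssim1$ for $|Z|\leq C/R$.
Write $H=v+X$ as in Lemma \ref{lem:cover}.

In case (\ref{item:zero}), we have $\chi_\lambda^I=e^{i\lambda}$, and so $Q(H)^pD(H)^2\lesssim F_{\Phi_v,R}(X)$.
Integrate over $X\in B_0$, sum over the images of the vertices in $T$, and apply Lemma \ref{lem:integral}.

In case (\ref{item:shifted}), the weight $\lambda+\rho$ differs from $\frac q2\sum_{\alpha\in\Phi_I^+}\alpha$ by a $W_I$-fixed vector.
The Weyl denominator formula for $\Phi_I$ therefore gives
$$
\chi_\lambda^I=e^{i\lambda}\prod_{\alpha\in\Phi_I^+}\bigl(1+e^{-i\alpha}+\dots+e^{-i(q-1)\alpha}\bigr).
$$
Let $b_\alpha$ be the largest absolute value of the factor indexed by $\alpha$ at the points $H+Z$ with $|Z|\leq C/R$.
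Then $b_\alpha\lesssim1$, and $b_\alpha u_\alpha(H)\lesssim u_\alpha(qH)+R\inv$.
By the choice of $q$, we have $u_\alpha(qH)=u_\alpha(qX)\lesssim|\alpha(X)|$.
Since $p\geq2$, it follows that
$$
b_\alpha^p\,u_\alpha(H)^2\lesssim\bigl(|\alpha(X)|+R\inv\bigr)^2
\qquad(\alpha\in\Phi_I^+).
$$
Lemma \ref{lem:cover} gives $u_\alpha(H)\gtrsim|\alpha(X)|$ for every root, whether or not it lies in $\Phi_v$.
Using $p\geq2$ again, we get
$$
\bigl(u_\alpha(H)+R\inv\bigr)^{-p}u_\alpha(H)^2\lesssim\bigl(|\alpha(X)|+R\inv\bigr)^{2-p}
\qquad(\alpha\in N_I).
$$
Multiplying these bounds gives $Q(H)^pD(H)^2\lesssim F_{\Phi,R}(X)$, for every vertex $v$.
We conclude as in case (\ref{item:zero}).
\end{proof}

The next result contains Statement \eqref{stmt:rays}: take $\lambda=k\nu$ and $I=\{\beta:\nu_\beta=0\}$.

\begin{prop}
\label{prop:faces}
Fix $K\geq1$.
Suppose that $I\subsetneq\Pi$ and $R\geq2$, that $\lambda_\beta=0$ for $\beta\in I$, and that $R\leq\lambda_\beta\leq KR$ for $\beta\notin I$.
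Then $\|\chi_\lambda\|_p^p\asymp R^{\widetilde\gamma_p(I)}$.
\end{prop}

\begin{proof}
The upper bound follows from Proposition \ref{prop:upper}(\ref{item:zero}).
For the lower bound, we may assume that $R$ is large.
Let $v$ be a vertex, and fix a small ball $B$ about the origin.
Then $v+B_{\Phi_v}(2\kappa/R)$ embeds in $T(\kappa/R)$.
Since $|\chi_\lambda^I|=1$ on $\ft$, the value of $|\psi_\lambda^I|^pD^2$ at a point $v+X$ of this set is comparable to $F_{\Phi_v,R}(X)$.
Proposition \ref{prop:separation} and Lemma \ref{lem:integral} now give $\|\chi_\lambda\|_p^p\gtrsim R^{\gamma_p(\Phi_v,I)}$.
\end{proof}

\section{Counting roots}
\label{sec:counting}
We now explain the numbers in \eqref{eq:critical}.

\begin{lem}
\label{lem:abelian}
Suppose that $M$ is a closed subsystem, and that $H\in\ft$ satisfies $\alpha(H)\in\{0,\pm1\}$ for all $\alpha\in M$.
If $n$ roots of $M$ take the value $1$ at $H$, then $d(M)\geq3n$.
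\end{lem}

\begin{proof}
The element $H$ defines a grading $\fm=\fm_{-1}\oplus\fm_0\oplus\fm_1$ of the complex semisimple Lie algebra with root system $M$, with $\dim\fm_{\pm1}=n$.
By a theorem of Richardson \cite{richardson}, a parabolic subgroup has a dense orbit on the Lie algebra of its unipotent radical.
Apply this to the parabolic subgroup with Lie algebra $\fm_0\oplus\fm_1$.
Its unipotent radical is abelian, and so acts trivially on $\fm_1$.
Thus its Levi factor has a dense orbit on $\fm_1$, and $\dim\fm_0\geq n$.
\end{proof}

\begin{prop}
\label{prop:counting}
\begin{enumerate}[(i)]
\item
\label{item:every}
For every maximal proper subset $I$ of $\Pi$, there is a nonempty Levi subsystem $M$ of $\Phi$ such that $d(M)=p(\Phi)\,n_I(M)$.
\item
\label{item:some}
There is a maximal proper subset $I$ of $\Pi$ such that $d(M)\geq p(\Phi)\,n_I(M)$ for every closed subsystem $M$.
\end{enumerate}
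\end{prop}

\begin{proof}
(\ref{item:every})
Write $I=\Pi\smallsetminus\{\beta\}$.
If $p(\Phi)=3$, take $M=\{\pm\beta\}$.
In type $G_2$, take $M=\Phi$, for which $d(M)=14$ and $n_I(M)=5$.

In types $E_8$ and $F_4$, it is enough to find a subsystem of type $A_2$ whose three positive roots lie in $N_I$.
Such a subsystem is Levi, because $\Phi$ has no subsystem of type $G_2$.

In type $E_8$, every coefficient of the highest root is at least $2$.
Let $\alpha$ have minimal height among the roots in which $\beta$ has coefficient at least $2$.
One can subtract some simple root from $\alpha$ and obtain a root, and by minimality that simple root is $\beta$.
The roots $\beta$, $\alpha-\beta$, and $\alpha$ are as required.

In type $F_4$, take the roots to be $\pm e_i\pm e_j$, $\pm e_i$, and $\frac12(\pm1,\pm1,\pm1,\pm1)$.
The fundamental coweights are positive multiples of
$$
(1,1,0,0),\qquad(2,1,1,0),\qquad(3,1,1,1),\qquad(1,0,0,0).
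$$
The roots $e_1-e_4$, $e_2+e_4$, and $e_1+e_2$ are positive on each of the first three.
The roots $\frac12(1,1,1,1)$, $\frac12(1,-1,-1,-1)$, and $e_1$ are positive on the fourth.

(\ref{item:some})
By additivity, we need only consider irreducible $M$.
If $p(\Phi)=3$, then some simple root $\beta$ has coefficient $1$ in the highest root.
Take $I=\Pi\smallsetminus\{\beta\}$, and apply Lemma \ref{lem:abelian} with $H=\omega_\beta^\vee$.

In type $G_2$, let $I$ consist of the long simple root.
An irreducible closed subsystem has type $A_1$, or is the set of long roots, or is $\Phi$.
The values of $d(M)$ are $3$, $8$, and $14$, and those of $n_I(M)$ are at most $1$, $2$, and $5$, respectively.

In types $F_4$ and $E_8$, let $\theta$ be the highest root.
Exactly one simple root is not orthogonal to $\theta$; let $I$ consist of the others.
Then $N_I=\{\alpha:\langle\alpha,\theta^\vee\rangle>0\}$, and $\langle\alpha,\theta^\vee\rangle\in\{0,\pm1\}$ for every root $\alpha\neq\pm\theta$.
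If $\theta\notin M$, then Lemma \ref{lem:abelian} gives $d(M)\geq3n_I(M)$.
If $\theta\in M$, then $\theta$ is a long root of $M$, and $n_I(M)$ counts the roots of $M$ that have positive inner product with it.
This number depends only on the type of $M$:
$$
\begin{array}{c|cccccccc}
M&A_s&B_s&C_s&D_s&F_4&E_6&E_7&E_8\\ \hline
n_I&2s-1&4s-5&2s-1&4s-7&15&21&33&57\\
d&s^2+2s&2s^2+s&2s^2+s&2s^2-s&52&78&133&248
\end{array}
$$
In the first four columns, $3d-8n_I$ equals
$$
(s-2)(3s-4),\qquad6s^2-29s+40,\qquad6s^2-13s+8,\qquad6s^2-35s+56.
$$
The first expression is nonnegative for integral $s$, and the others have negative discriminant.
In the last four columns, $d>3n_I$.
\end{proof}

\section{Main Theorem}
\label{sec:main}
Let $\gamma_p(G)$ be the least of the pairs $\gamma_p(I)$, as $I$ runs over the maximal proper subsets of $\Pi$.

\begin{thm}
\label{thm:main}
Let $G$ be a simply connected, almost simple, compact Lie group, and let $2\leq p<\infty$.
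Write $\gamma_p(G)=(e,m)$.
Then for $R\geq2$,
$$
\inf_{|\lambda|\geq R}\|\chi_\lambda\|_p^p\asymp R^e(\log R)^m .
$$
Moreover, $(e,m)=(0,0)$ if and only if $p<p(\Phi)$.
\end{thm}

\begin{proof}
If $|\lambda|\geq R$, choose $\beta\in\Pi$ with $\lambda_\beta\geq R$.
Proposition \ref{prop:lower}, applied to $I=\Pi\smallsetminus\{\beta\}$, gives
$\|\chi_\lambda\|_p^p\gtrsim R^{\gamma_p(I)}\gtrsim R^{\gamma_p(G)}$.

For the reverse bound, choose $I=\Pi\smallsetminus\{\beta\}$ with $\gamma_p(I)=\gamma_p(G)$, and let
$$
\lambda=\lceil R\rceil\,\omega_\beta+(q-1)\sum_{\alpha\in I}\omega_\alpha .
$$
Then $R\leq|\lambda|\lesssim R$, so Proposition \ref{prop:upper}(\ref{item:shifted}) gives $\|\chi_\lambda\|_p^p\lesssim R^{\gamma_p(G)}$.

The last assertion follows from Proposition \ref{prop:counting} and Remark \ref{rem:bounded}.
\end{proof}

\begin{rem}
The lower bound in Theorem \ref{thm:main} passes to every quotient of $G$ by a central subgroup.
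The characters that attain it need not descend to the quotient, which is why we assume that $G$ is simply connected.
The question of boundedness does not depend on the isogeny type, as the next result shows.
\end{rem}

\begin{cor}
\label{cor:lacunary}
Let $G$ be any nontrivial compact connected semisimple Lie group, and let $\Phi_1,\dots,\Phi_t$ be the irreducible components of its root system.
For $2<p<\infty$, the following are equivalent:
\begin{enumerate}[(a)]
\item $p<\max_jp(\Phi_j)$;
\item $G$ has an infinite local central $\Lambda(p)$ set;
\item $G$ has an infinite central $\Lambda(p)$ set.
\end{enumerate}
\end{cor}

\begin{proof}
Pulling back along a surjective homomorphism preserves irreducibility and $L^p$ norms.
Let $\prod_jG_j$ be the universal cover of $G$.

Suppose that $p<p(\Phi_j)$.
Choose $I=\Pi\smallsetminus\{\beta\}$ for $G_j$ as in Proposition \ref{prop:counting}(\ref{item:some}).
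Every Levi subsystem of every $\Phi_v$ is closed, so $\widetilde\gamma_p(I)=(0,0)$ by Remark \ref{rem:bounded}.
By Proposition \ref{prop:upper}(\ref{item:zero}), the characters $\chi_{k\omega_\beta}$ are bounded in $L^p$.
For infinitely many $k$, the weight $k\omega_\beta$ lies in the root lattice.
These characters descend to the adjoint group of $G_j$, which is a quotient of $G$.
Thus (a) implies (b).

An irreducible character of $G$ is a product of irreducible characters of the $G_j$.
Its norm is the product of their norms, each of which is at least $1$.
In an infinite set of characters, the highest weights are unbounded for some $j$.
If $p\geq p(\Phi_j)$ for all $j$, then the set is unbounded in $L^p$ by Theorem \ref{thm:main}.
Thus (b) implies (a).

Clearly (c) implies (b).
For the converse, an orthonormal sequence that is bounded in $L^p$ is weakly null there, and its norms are at least $1$.
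By a theorem of Kadec and Pe{\l}czy\'nski \cite{kadec-pelczynski}, a weakly null sequence in $L^p$ ($2<p<\infty$) with norms bounded away from zero has a subsequence equivalent to the unit vector basis of $\ell^2$ or of $\ell^p$.
In either case the subsequence $(\chi_k)$ satisfies
$\|\sum a_k\chi_k\|_p\leq C(\sum|a_k|^2)^{1/2}$ for some $C$, so it is a central $\Lambda(p)$ set.
\end{proof}

\begin{examples}
\ 
\begin{enumerate}[(a)]
\item
For $G=\SU(n)$, we have
$$
e=\max_{0\leq s\leq n-1}s(p-s-2),
\qquad
m=\begin{cases}1&\text{if $p\in\{3,5,\dots,2n-1\}$,}\\0&\text{otherwise.}\end{cases}
$$
To see this, first let $I$ omit an end node of the Dynkin diagram.
At most one component of a Levi subsystem meets $N_I$.
If it has type $A_s$, then it contributes $ps-s(s+2)$ to $\eps_I$, and any other component contributes a negative amount.
Hence $\gamma_p(I)$ is the displayed pair.
If $I$ omits some other node, take a chain of connected subdiagrams $A_1\subset\dots\subset A_{n-1}$ containing that node.
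Since $n_I(A_s)\geq s$, the pair $\gamma_p(I)$ is no smaller.

\item
For $G$ of type $G_2$, and for either choice of $I$, we have
$$
e=\max(0,\,p-3,\,5p-14)=\max(0,\,5p-14).
$$
Here $m=1$ if $p=14/5$, and $m=0$ otherwise.
\end{enumerate}
\end{examples}

\begin{example}
\label{ex:congruence}
In type $G_2$, let $\alpha$ and $\beta$ be the short and long simple roots.
Fix $j\geq0$, and consider the characters with highest weights $j\omega_\alpha+k\omega_\beta$, for $k\geq0$.
We apply Proposition \ref{prop:criterion} with $I=\{\alpha\}$, so that
$|\chi_\lambda^I|=|1+e^{i\alpha}+\dots+e^{ij\alpha}|$.

The integral $J_p$ converges near the origin exactly when $p<14/5$.
It converges near the vertices of type $A_1\times A_1$ when $p<3$.
At a vertex $v$ of type $A_2$, the number $e^{i\alpha(v)}$ is a primitive cube root of unity, so $\chi_\lambda^I(v)=0$ exactly when $3$ divides $j+1$.
If $\chi_\lambda^I(v)\neq0$, the integral converges near $v$ exactly when $p<8/3$.
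Otherwise the integrand at $v+X$ acquires a factor $|\alpha(X)|^p$, and the integral converges there for $p<3$.

Thus these characters are bounded in $L^p$ exactly for $p<14/5$ if $j\equiv2\pmod3$, and exactly for $p<8/3$ otherwise.
\end{example}

\appendix

\section{How fast does the integral of $F_{\Psi,R}$ grow?}
\label{sec:integral}

We use the standard device of dividing the domain into sectors on which the integrand is comparable to a product of functions of one variable.

\begin{proof}[Proof of Lemma \ref{lem:integral}]
Multiplying $X$ by a fixed positive scalar changes $F_{\Psi,R}(X)$ by a bounded factor.
We may therefore resize $B$ freely, provided that we also adjust $\kappa$.

Each ordered base $(\beta_1,\dots,\beta_r)$ of $\Psi$ gives coordinates $x_j=\beta_j(X)$ and a sector
$$
0\leq x_1\leq\dots\leq x_r\leq1.
$$
These finitely many sectors cover a neighborhood of the origin.
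Fix one of them.
Let $M_j$ be the Levi subsystem of $\Psi$ spanned by $\beta_1,\dots,\beta_j$, and put $\eps_j=\eps_I(M_j)$, so that $\eps_0=0$.
For $\alpha\in M_j\smallsetminus M_{j-1}$, we have $x_j\leq|\alpha(X)|\lesssim x_j$ on the sector.
Hence
$$
F_{\Psi,R}(X)\asymp\prod_{j=1}^r(x_j+R\inv)^{k_j},
$$
where $k_j$ is the sum of the $c_\alpha$ over the positive roots in $M_j\smallsetminus M_{j-1}$.
By the definitions, $k_j+1=\eps_{j-1}-\eps_j$.

For $0\leq a\leq r$, consider the part of the sector on which exactly $a$ coordinates are less than $R\inv$.
Integration over these coordinates contributes a factor comparable to $R^{\eps_a}$.
Write $x_j=e^{-y_j}$ for $j>a$, and put $y_a=\log R$ and $y_{r+1}=0$.
In the variables $\ell_j=y_j-y_{j+1}$, the integral over this part is comparable to
\begin{equation}
\label{eq:simplex}
\int_{\substack{\ell_a,\dots,\ell_r\geq0\\ \ell_a+\dots+\ell_r=\log R}}
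\exp\Bigl(\sum_{j=a}^r\eps_j\ell_j\Bigr)\,d\ell_{a+1}\cdots d\ell_r .
\end{equation}
Let $e'=\max_{j\geq a}\eps_j$, and suppose that this maximum is attained $m'+1$ times.
After we take out a factor $R^{e'}$, the integrand decays exponentially in each $\ell_j$ with $\eps_j<e'$.
The other variables range over a simplex of dimension $m'$.
Its size is at most $\log R$, and is comparable to $\log R$ when the first group of variables is bounded.
So \eqref{eq:simplex} is comparable to $R^{e'}(\log R)^{m'}$.
Since the $M_j$ form a chain, $(e',m')\leq\gamma_p(\Psi,I)$.
This proves the upper bound.

For the lower bound, take a chain of Levi subsystems that realizes $\gamma_p(\Psi,I)$.
A base of a Levi subsystem extends to a base of the ambient system \cite[Ch.~VI, \S1.7]{bourbaki}.
We may thus choose a sector for which every member of the chain is one of the $M_j$.
On the part of this sector where $x_1\geq\kappa/R$, every root of $\Psi$ has absolute value at least $\kappa/R$.
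The integral over this part is comparable to \eqref{eq:simplex} with $a=0$ and with $R/\kappa$ in place of $R$, and hence to $R^{\gamma_p(\Psi,I)}$.
\end{proof}

\end{document}
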